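\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\renewcommand{\P}{\mathbb{P}}
\nc{\cA}{\mathcal{A}}
\nc{\cE}{\mathcal{E}}
\nc{\cF}{\mathcal{F}}
\nc{\cG}{\mathcal{G}}
\nc{\cH}{\mathcal{H}}
\nc{\cL}{\mathcal{L}}
\nc{\cM}{\mathcal{M}}
\nc{\cO}{\mathcal{O}}
\nc{\cP}{\mathcal{P}}
\nc{\cR}{\mathcal{R}}
\nc{\cS}{\mathcal{S}}
\nc{\kk}{\Bbbk}
\nc{\rH}{\mathrm{H}}
\nc{\bR}{\mathbf{R}}
\nc{\Db}{\mathbf{D}^{\mathrm{b}}}
\nc{\Dm}{\mathbf{D}^{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cEnd}{\mathcal{E}\!\mathit{nd}}
\DeclareMathOperator{\cHom}{\mathcal{H}\!\mathit{om}}
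\DeclareMathOperator{\Cliff}{\mathcal{C}\!\ell}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Local uniqueness of spinor bundles]{Local uniqueness of spinor bundles and\\the modification theorem for conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's modification theorem, which uses abstract spinor bundles on a flat conic bundle~$X/S$ to describe all conic bundles whose even Clifford algebra is Morita equivalent to that of~$X/S$. The main point is that any two abstract spinor bundles are isomorphic Zariski locally over~$S$. The proof treats smooth, reducible and non-reduced fibers together and uses no earlier results on derived categories of quadric fibrations. It also shows that every spinor modification of~$X$ is isomorphic to~$X$ locally over~$S$.
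\end{abstract}

\maketitle

\section{Introduction}

A \emph{flat conic bundle} $f\colon X\to S$ is the divisor in~$\P_S(\cE)$ cut out by a nowhere vanishing quadratic form $q\colon \cL\to\Sym^2\cE^\vee$, where~$\cE$ and~$\cL$ are vector bundles on~$S$ of ranks~$3$ and~$1$. It has two basic noncommutative invariants, the \emph{even Clifford algebra} and the \emph{kernel category}:
\begin{equation*}
\Cliff_0(q)=\cO_S\oplus(\wedge^2\cE\otimes\cL),
\qquad
\Ker(X/S)\coloneqq\{\cG\in\Db(X)\mid f_*\cG=0\}.
\end{equation*}
They are related by the equivalence $\Ker(X/S)\simeq\Db(S,\Cliff_0(q))$ of~\cite{K08}. The algebra determines the conic bundle, but its Morita class does not. Kuznetsov described this ambiguity completely in~\cite{K25}, and his description has been applied to nodal Fano threefolds there and in~\cite{GRZ}. The purpose of this note is to give a simpler proof of it.

\subsection{Spinor modifications}

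The description is in terms of the following bundles.

\begin{definition}[{\cite[Definition~1.1]{K25}}]
An {\sf abstract spinor bundle} on~$X/S$ is a rank~$2$ vector bundle~$\cF\in\Ker(X/S)$ such that $\det(\cF)\otimes\omega_{X/S}^{-1}$ is the pullback of a line bundle on~$S$.
\end{definition}

One example is the \emph{canonical spinor bundle}~$\cF^0_{X/S}$, whose definition is recalled in~\eqref{eq:canonical}. Below, $\cEnd^0(\cF)$ is the sheaf of endomorphisms of trace zero.

\begin{theorem}[{\cite[Theorem~1.2]{K25}}]
\label{thm:main}
Let $f\colon X\to S$ be the flat conic bundle of a quadratic form~$q$. Every abstract spinor bundle~$\cF$ on~$X$ determines a flat conic bundle $X_\cF\subset\P_S(\cE_\cF)$, whose quadratic form $q_\cF\colon\cL_\cF\to\Sym^2\cE_\cF^\vee$ satisfies
\begin{equation}
\label{eq:main}
\cL_\cF\cong\det(f_*\cEnd^0(\cF)),
\qquad
\cE_\cF\cong(f_*\cEnd^0(\cF))^\vee,
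\qquad
\Cliff_0(q_\cF)\cong f_*\cEnd(\cF),
\end{equation}
together with
\begin{enumerate}[label={\textup{(\roman*)}}]
\item\label{it:morita}
an $S$-linear Morita equivalence $\Cliff_0(q_\cF)\sim\Cliff_0(q)$, and
\item\label{it:kernel}
an $S$-linear t-exact Fourier--Mukai equivalence $\Ker(X_\cF/S)\simeq\Ker(X/S)$ that sends~$\cF^0_{X_\cF/S}$ to~$\cF$.
\end{enumerate}

Conversely, let~$X'/S$ be the flat conic bundle of a quadratic form~$q'$. Suppose there is an $S$-linear Morita equivalence $\Cliff_0(q')\sim\Cliff_0(q)$ or an $S$-linear t-exact equivalence $\Ker(X'/S)\simeq\Ker(X/S)$. Then $X'\cong X_\cF$ over~$S$ for some abstract spinor bundle~$\cF$ on~$X$.
\end{theorem}

The conic bundles~$X_\cF/S$ are called the {\sf spinor modifications} of~$X/S$.

\subsection{Outline of the proof}

Each direction of the theorem comes from a uniqueness statement.

For the direct part, we show that \emph{any two abstract spinor bundles are isomorphic locally over~$S$} (Proposition~\ref{prop:local}). Indeed, on a geometric fiber~$C$ of any type, a general section of~$\cF^\vee\vert_C$ exhibits~$\cF\vert_C$ as the unique non-split extension of~$\cO_C$ by~$\omega_C$, and isomorphisms extend from a fiber to a neighborhood. Hence every local assertion about~$\cF$ can be checked on the canonical spinor bundle.

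For the converse, we observe that \emph{over a $4$-dimensional algebra, a projective generator with a $4$-dimensional endomorphism algebra is free of rank~$1$} (Lemma~\ref{lem:four}). Thus the module giving a Morita equivalence is locally free of rank~$1$. The corresponding object of~$\Ker(X/S)$ is then locally isomorphic to the canonical spinor bundle, so it is an abstract spinor bundle.

\begin{remark}
The only earlier proof we know is the one in~\cite[\S2]{K25}, to which the numbers in this remark refer. It classifies spinor bundles separately on smooth, reducible and non-reduced conics (Proposition~2.13), and then transfers the results of~\cite{K08} from~$\cF^0_{X/S}$ to~$\cF$ point by point (Proposition~2.17). For the converse it proves a criterion of local freeness (Lemma~2.18), finds the rank from an Euler characteristic, and finds the determinant from a second form of the classification (Corollary~2.14). The two uniqueness statements replace these steps. We do not use the results of~\cite{K08} either: what is needed for conics is proved directly in~\S\ref{ss:canonical} and~\S\ref{ss:kernel}.
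\end{remark}

\begin{remark}
Several ingredients are borrowed, although we prove them here. From~\cite{K25} we take the construction of~$q_\cF$ by the commutator, the functors~\eqref{eq:functors}, the choice of~$\cF$ in the converse, and the sequence~\eqref{eq:extension}; this extension also occurs in the work of Chan and Ingalls~\cite[\S6]{CI}. Lemma~\ref{lem:form} is a case of the known correspondence between ternary forms and quaternion rings, see~\cite{CI,V}. The general section argument is due to Serre (see~\cite{A}). It was used to recover a bundle from its rank and determinant by Artin and Verdier~\cite{AV} and by Van den Bergh~\cite[\S3.5]{VdB}. The proof of Proposition~\ref{prop:kernel} is the usual tilting argument for morphisms with one-dimensional fibers, cf.~\cite{B,VdB,BB}. Finally, $\cF(1)$ is a relative Ulrich bundle; for the relation of such bundles to Clifford modules in general, see~\cite{MM}.
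\end{remark}

\subsection*{Conventions}

The base~$S$ is separated and of finite type over a field~$\kk$ with $\operatorname{char}\kk\ne2$. It is integral in~\cite{K25}, but we do not need this. The word ``locally'' refers to the Zariski topology. Modules are right modules unless stated otherwise. We write~$\Db$ and~$\Dm$ for the bounded and bounded above derived categories of coherent modules, and~$\cH^i$ for cohomology sheaves. The functors~$f_*$, $f^*$ and~$\otimes$ are derived, and t-exactness refers to the standard t-structures.

An $S$-linear Morita equivalence is given by an invertible bimodule on which~$\cO_S$ acts centrally. A functor is $S$-linear if it commutes, functorially, with tensoring by perfect complexes on~$S$. As usual, an $S$-linear equivalence induces compatible $\cO_S(U)$-linear equivalences over all open subsets~$U\subset S$.\footnote{This is formal. Every closed point is the support of a perfect complex, so the equivalence preserves supports in~$S$. Hence it passes to the quotients by the objects supported outside~$U$, which are the categories over~$U$. It is $\cO_S(U)$-linear because any function on~$U$ is a fraction $\cO_S\leftarrow\cM\to\cO_S$, with~$\cM$ perfect and the left arrow invertible over~$U$, see~\cite[\S5.2]{TT}.}

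\section{Spinor modifications via local uniqueness}

We fix a flat conic bundle $f\colon X\to S$ with form $q\colon\cL\to\Sym^2\cE^\vee$. Let $p\colon\P_S(\cE)\to S$ be the projection and $\cO(-1)\subset p^*\cE$ the tautological subbundle. We have $f_*\cO_X\cong\cO_S$, and by adjunction~$\omega_{X/S}$ differs from~$\cO_X(-1)$ by a line bundle pulled back from~$S$.

We will use Castelnuovo--Mumford regularity (see, e.g., \cite[\S8.1]{Q}) in the following form. If~$\cG$ is a coherent sheaf on~$X$ with $\bR^1f_*\cG=0$, then~$\cG(1)$ is $0$-regular, and therefore
\begin{equation}
\label{eq:cm}
\bR^1f_*(\cG(1))=0
\qquad\text{and}\qquad
f^*\bR^0f_*(\cG(1))\to\cG(1)\ \text{ is surjective.}
\end{equation}

\subsection{Even Clifford algebras}

The graded Clifford algebra $\bigoplus_{i\in\mathbb{Z}}\Cliff_i(q)$ is generated by~$\cE$, placed in degree~$1$, over the central subalgebra $\bigoplus_{j\in\mathbb{Z}}\cL^{j}$, where~$\cL$ has degree~$-2$. The relations are $e\cdot e=q(e)\in\cL^{-1}$. When~$\cL$ is trivialized, $\Cliff_i(q)$ is the even or odd part of the ordinary Clifford algebra, and the ordered monomials of that parity in any basis of~$\cE$ form a basis of it. The summand $\wedge^2\cE\otimes\cL$ is embedded in~$\Cliff_0(q)$ by $(e\wedge e')\otimes l\mapsto\frac12(ee'-e'e)l$.

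\begin{lemma}
\label{lem:form}
Let~$\cR$ be an $\cO_S$-algebra locally isomorphic to~$\Cliff_0(q)$, and let $\cR^0\subset\cR$ be the kernel of the trace of left multiplication. Then $\cR=\cO_S\oplus\cR^0$, and there is a nowhere vanishing quadratic form $q_\cR\colon\det(\cR^0)\to\Sym^2\cR^0$, depending only on the algebra~$\cR$, such that $\Cliff_0(q_\cR)\cong\cR$. If $\cR=\Cliff_0(q)$, the conic bundle of~$q_\cR$ is isomorphic to~$X/S$.
\end{lemma}

\begin{proof}
The unit has trace~$4$, so $\cR=\cO_S\oplus\cR^0$. The map
\begin{equation*}
(\cR^0)^\vee\otimes\det(\cR^0)\cong\wedge^2\cR^0\longrightarrow\cR^0,
\qquad
u\wedge v\mapsto\tfrac12(vu-uv),
\end{equation*}
defines a tensor $q_\cR\colon\det(\cR^0)\to\cR^0\otimes\cR^0$. We claim that it is symmetric and nowhere zero, and that the canonical isomorphism of vector bundles
\begin{equation}
\label{eq:algebra}
\Cliff_0(q_\cR)=\cO_S\oplus\big({\wedge^2}(\cR^0)^\vee\otimes\det(\cR^0)\big)\cong\cO_S\oplus\cR^0=\cR
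\end{equation}
is multiplicative. These claims are local. So we may assume that $\cR=\Cliff_0(q)$, that $\cL=\cO_S$, and that~$\cE$ has a basis $e_1,e_2,e_3$ with $e_ie_j+e_je_i=2b_{ij}$. Put $u_1=e_2e_3-b_{23}$, and define~$u_2,u_3$ by cyclic permutation of the indices. The Clifford relations give
\begin{equation*}
u_1^2=b_{23}^2-b_{22}b_{33},
\qquad
u_1u_2=c-\sum\nolimits_j b_{3j}u_j,
\qquad
u_2u_1=c+\sum\nolimits_j b_{3j}u_j,
\end{equation*}
where $c=b_{12}b_{33}-b_{13}b_{23}$, and the cyclic permutations of these formulas. Thus~$u_1$ has trace $-b_{32}+b_{23}=0$, and likewise for~$u_2,u_3$, so the~$u_i$ form a basis of~$\cR^0$. The same formulas show that~$q_\cR$ has matrix~$(b_{ij})$ in the dual basis~$u_i^*$, if~$\det(\cR^0)$ is trivialized by $u_1\wedge u_2\wedge u_3$. The map~\eqref{eq:algebra} sends $u_2^*\wedge u_3^*$ to $u_1=e_2\wedge e_3$, and so on cyclically. Hence it is the algebra isomorphism induced by the isometry $u_i^*\mapsto e_i$, and the claims follow.

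If $\cR=\Cliff_0(q)$ globally, we have just seen that $\cR^0=\wedge^2\cE\otimes\cL\cong\cE^\vee\otimes\det(\cE)\otimes\cL$. The resulting isomorphism $\P_S((\cR^0)^\vee)\cong\P_S(\cE)$ is locally given by $u_i^*\mapsto e_i$, so it identifies the two conic bundles.
\end{proof}

\subsection{The canonical spinor bundle}
\label{ss:canonical}

The canonical spinor bundle, which we abbreviate to~$\cS$, is defined on~$\P_S(\cE)$ by
\begin{equation}
\label{eq:canonical}
\cS=\cF^0_{X/S}\coloneqq
\Coker\Big(p^*\Cliff_{-1}(q)\otimes\cO(-2)\xrightarrow{\ \varphi\ }p^*\Cliff_0(q)\otimes\cO(-1)\Big),
\end{equation}
where~$\varphi$ is right multiplication by the tautological vector~$x$. Since $x^2=q(x)$ is the equation of the Cartier divisor~$X$, the map~$\varphi$ is injective and~$\cS$ is a sheaf on~$X$. The algebra~$\Cliff_0(q)$ acts on~$\cS$ from the left.

\begin{lemma}
\label{lem:canonical}
The sheaf~$\cS$ is an abstract spinor bundle, and the action map $\Cliff_0(q)\to f_*\cEnd(\cS)$ is an isomorphism. For every $\cG\in\Dm(X)$ with $f_*\cG=0$ we have
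\begin{equation}
\label{eq:evaluation}
f_*\cHom(\cS,\cG)\cong f_*(\cG(1)).
\end{equation}
\end{lemma}

\begin{proof}
As $p_*\cO(-1)=p_*\cO(-2)=0$, the definition gives $f_*\cS=0$ and $f_*(\cS(1))=\Cliff_0(q)$.

Near a point of~$X$, trivialize~$f^*\cL$ and~$\cO_X(1)$ and complete~$x$ to a basis $y,z,x$ of~$f^*\cE$. The source and target of~$\varphi\vert_X$ have bases $y,z,x,yzx$ and $1,yz,yx,zx$. Since $x^2=0$ on~$X$, the image is spanned by~$yx$ and~$zx$, so~$\cS(1)$ is free with basis $1,yz$. In particular, the global section~$1$ of~$\cS(1)$ vanishes nowhere, and the quotient by it is
\begin{equation*}
\wedge^2\big(f^*\cE/\cO_X(-1)\big)\otimes f^*\cL\cong f^*(\det(\cE)\otimes\cL)\otimes\cO_X(1).
\end{equation*}
We obtain an exact sequence
\begin{equation}
\label{eq:extension}
0\to\cO_X(-1)\to\cS\to f^*(\det(\cE)\otimes\cL)\to0,
\end{equation}
which shows that~$\cS$ has the required determinant. Applying $f_*\cHom(-,\cG)$ to it and using $f_*\cG=0$, we see that evaluation at the section~$1$ gives~\eqref{eq:evaluation}. Finally, take $\cG=\cS$. The composition
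\begin{equation*}
\Cliff_0(q)\to f_*\cEnd(\cS)\cong f_*(\cS(1))=\Cliff_0(q)
\end{equation*}
is the identity $a\mapsto a\cdot1$, so the action map is an isomorphism.
\end{proof}

\subsection{Abstract spinor bundles}

The next proposition is the main step.

\begin{proposition}
\label{prop:local}
Let~$\cF$ and~$\cF'$ be abstract spinor bundles on~$X$. Every point $s\in S$ has an open neighborhood~$U$ such that $\cF\vert_{f^{-1}(U)}\cong\cF'\vert_{f^{-1}(U)}$.
\end{proposition}

\begin{proof}
Let~$X_s$ be the fiber and~$C$ the geometric fiber over~$s$. The bundle~$\cF\vert_C$ is acyclic by base change, and its determinant is $\omega_C\cong\cO_C(-1)$. Hence $\cF^\vee\vert_C\cong\cF\vert_C(1)$ is globally generated, by~\eqref{eq:cm} applied to~$C$. The sections vanishing at a given point form a subspace of codimension~$2$, while $\dim C=1$, so a general section vanishes nowhere. Such a section gives an exact sequence
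\begin{equation*}
0\to\omega_C\to\cF\vert_C\to\cO_C\to0,
\end{equation*}
which does not split because~$\cF\vert_C$ is acyclic. The same holds for~$\cF'$. Since $\Ext^1(\cO_C,\omega_C)$ is one-dimensional, $\cF\vert_C\cong\cF'\vert_C$.

Consequently, the quadratic form
\begin{equation*}
\det\colon\Hom(\cF\vert_{X_s},\cF'\vert_{X_s})\to\Hom(\omega_{X_s},\omega_{X_s})=\kk(s)
\end{equation*}
is nonzero over the algebraic closure of~$\kk(s)$. A nonzero quadratic form over any field takes a nonzero value, so there is an isomorphism $\alpha\colon\cF\vert_{X_s}\to\cF'\vert_{X_s}$.

By global generation, $(\cF^\vee\otimes\cF')\vert_C$ is a quotient of a sum of copies of the acyclic bundle~$\cF'\vert_C$, so its~$\rH^1$ vanishes. By cohomology and base change, $\alpha$ extends to a morphism $\cF\to\cF'$ over a neighborhood of~$s$. The degeneracy locus of this morphism misses~$X_s$ and~$f$ is proper, so it is an isomorphism over a smaller neighborhood.
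\end{proof}

Taking $\cF'=\cS$ and using Lemma~\ref{lem:canonical}, we see that for any abstract spinor bundle~$\cF$
\begin{equation}
\label{eq:rf}
\cR_\cF\coloneqq f_*\cEnd(\cF)\quad\text{is a sheaf of algebras locally isomorphic to }\Cliff_0(q).
\end{equation}

\subsection{The kernel category}
\label{ss:kernel}

An abstract spinor bundle~$\cF$ defines an adjoint pair of $S$-linear functors
\begin{equation}
\label{eq:functors}
\begin{aligned}
\Phi_\cF&\colon\Dm(S,\cR_\cF)\to\Dm(X),&\qquad\cM&\mapsto f^*\cM\otimes_{f^*\cR_\cF}\cF,\\
\Phi^!_\cF&\colon\Dm(X)\to\Dm(S,\cR_\cF),&\cG&\mapsto f_*\cHom(\cF,\cG).
\end{aligned}
\end{equation}

\begin{proposition}
\label{prop:kernel}
These functors restrict to mutually inverse t-exact equivalences between $\Db(S,\cR_\cF)$ and~$\Ker(X/S)$, under which~$\cR_\cF$ corresponds to~$\cF$.
\end{proposition}

\begin{proof}
Let $\Ker^-\subset\Dm(X)$ be the kernel of~$f_*$. We first show that for $\cG\in\Ker^-$ and every~$i$
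\begin{equation}
\label{eq:detect}
\cH^i(\Phi^!_\cF(\cG))=0\iff\cH^i(\cG)=0.
\end{equation}
This is local over~$S$, so by Proposition~\ref{prop:local} and~\eqref{eq:evaluation} we may replace~$\Phi^!_\cF(\cG)$ by~$f_*(\cG(1))$. The hypercohomology spectral sequence for~$f_*$ degenerates because the fibers are curves. Applied to~$\cG$, it gives $f_*\cH^i(\cG)=0$ for all~$i$, so~\eqref{eq:cm} holds for each~$\cH^i(\cG)$. Applied to~$\cG(1)$, it now gives
\begin{equation*}
\cH^i(f_*(\cG(1)))\cong\bR^0f_*(\cH^i(\cG)(1)).
\end{equation*}
By~\eqref{eq:cm} this sheaf generates~$\cH^i(\cG)(1)$, which proves~\eqref{eq:detect}.

Next, for every $\cM\in\Dm(S,\cR_\cF)$ we have $\Phi_\cF(\cM)\in\Ker^-$, and the unit $\cM\to\Phi^!_\cF\Phi_\cF(\cM)$ is an isomorphism. For $\cM=\cR_\cF$ this is clear, since $\Phi_\cF(\cR_\cF)=\cF$. The general case follows because locally~$\cM$ is a bounded above complex of free modules of finite rank and~$f_*$ has finite cohomological dimension.

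Hence for $\cG\in\Ker^-$ the cone of the counit $\Phi_\cF\Phi^!_\cF(\cG)\to\cG$ lies in~$\Ker^-$ and is annihilated by~$\Phi^!_\cF$. By~\eqref{eq:detect} it is zero. Thus $\Dm(S,\cR_\cF)\simeq\Ker^-$. By~\eqref{eq:detect} again, corresponding objects have cohomology in the same degrees, so the equivalence is t-exact and identifies the bounded subcategories.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For the converse part we need a dimension count.

\begin{lemma}
\label{lem:four}
Let~$A$ be a $4$-dimensional algebra over a field~$K$ and let~$P$ be a finitely generated projective generator over~$A$. If $\dim\End_A(P)=4$, then $P\cong A$.
\end{lemma}

\begin{proof}
Write $A\cong\bigoplus P_i^{\oplus n_i}$ with the modules~$P_i$ indecomposable and pairwise non-isomorphic. If all~$n_i=1$, then $P\cong A\oplus Q$ for some~$Q$, because every~$P_i$ occurs in the Krull--Schmidt decomposition of a generator. Then $4\ge4+\dim\End_A(Q)$, so $Q=0$.

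If some~$n_i\ge2$, the quotient of~$A$ by its radical has a factor~$\Mat_{n_i}(D)$ with~$D$ a division algebra. As $\dim A=4$, this forces $A\cong\Mat_2(K)$. Then $P\cong(K^2)^{\oplus m}$ with $m^2=4$, so again $P\cong A$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let~$\cF$ be an abstract spinor bundle. By~\eqref{eq:rf}, Lemma~\ref{lem:form} applies to $\cR=\cR_\cF$. Put $q_\cF\coloneqq q_\cR$ and let~$X_\cF$ be its conic bundle. Both~$\cR^0$ and~$f_*\cEnd^0(\cF)$ are complements to~$\cO_S$ in~$\cR$, so they are isomorphic, and we obtain~\eqref{eq:main}.

Composition of morphisms makes $f_*\cHom(\cS,\cF)$ and $f_*\cHom(\cF,\cS)$ mutually inverse bimodules over $\cR_\cF\cong\Cliff_0(q_\cF)$ and $\cR_\cS\cong\Cliff_0(q)$. Indeed, this can be checked locally over~$S$, where $\cF\cong\cS$. This proves~\ref{it:morita}.

Let~$\cS_\cF$ be the canonical spinor bundle of~$X_\cF$. By Lemma~\ref{lem:canonical} its algebra~$\cR_{\cS_\cF}$ is $\Cliff_0(q_\cF)\cong\cR$. So Proposition~\ref{prop:kernel}, applied to~$X_\cF$ and to~$X$, gives $S$-linear t-exact equivalences
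\begin{equation*}
\Ker(X_\cF/S)\xrightarrow{\ \Phi^!_{\cS_\cF}\ }\Db(S,\cR)\xrightarrow{\ \Phi_\cF\ }\Ker(X/S),
\qquad
\cS_\cF\mapsto\cR\mapsto\cF.
\end{equation*}
By flat base change and the projection formula, the composition is the Fourier--Mukai functor with kernel $\pr_1^*\cS_\cF^\vee\otimes_\cR\pr_2^*\cF$ on $X_\cF\times_SX$, the tensor product being over the pullback of~$\cR$. This kernel is a coherent sheaf, since t-exactness of~$\Phi_\cF$ means that~$\cF$ is flat over~$\cR$. This proves~\ref{it:kernel}.

For the converse, put $\cA=\Cliff_0(q)$ and $\cA'=\Cliff_0(q')$. By Proposition~\ref{prop:kernel} for the canonical spinor bundles, either hypothesis gives an $S$-linear t-exact equivalence $\Db(S,\cA')\simeq\Db(S,\cA)$. Let~$\cP$ be the image of~$\cA'$. Over the affine open subsets of~$S$ we have compatible linear equivalences of module categories. Hence~$\cP$ is locally a projective generator over~$\cA$, and $\cEnd_\cA(\cP)\cong\cA'$ as $\cO_S$-algebras.

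Projective generators and their endomorphism algebras are compatible with base change. So Lemma~\ref{lem:four} gives $\cP\otimes\kk(s)\cong\cA\otimes\kk(s)$ for every $s\in S$. Lifting a generator, we get an $\cA$-linear map of vector bundles $\cA\to\cP$ near~$s$, which is invertible at~$s$ and therefore near~$s$. Thus~$\cP$ is locally isomorphic to~$\cA$, and
\begin{equation*}
\cF\coloneqq\Phi_\cS(\cP)=f^*\cP\otimes_{f^*\cA}\cS
\end{equation*}
is isomorphic to~$\cS$ locally over~$S$. In particular, $\cF$ is a vector bundle of rank~$2$ with $f_*\cF=0$. The line bundle $\det(\cF)\otimes\omega_{X/S}^{-1}$ is trivial locally over~$S$, so it is a pullback from~$S$, because $f_*\cO_X\cong\cO_S$. Hence~$\cF$ is an abstract spinor bundle.

Finally, the natural algebra map $\cEnd_\cA(\cP)\to f_*\cEnd(\cF)$ is locally the isomorphism of Lemma~\ref{lem:canonical}. Therefore $\cR_\cF\cong\Cliff_0(q')$, and the last assertion of Lemma~\ref{lem:form}, applied to~$q'$, gives $X_\cF\cong X'$ over~$S$.
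\end{proof}

\subsection{A corollary}

The proof also describes the local geometry of spinor modifications.

\begin{corollary}
Every spinor modification~$X_\cF$ is isomorphic to~$X$ locally over~$S$. In particular, $X_\cF$ and~$X$ have the same discriminant and are isomorphic over a dense open subset of~$S$, and~$X_\cF$ is regular, or smooth over~$\kk$, exactly when~$X$ is.
\end{corollary}

\begin{proof}
By~\eqref{eq:rf}, $S$ is covered by open subsets over which $\cR_\cF\cong\Cliff_0(q)$. Apply the last assertion of Lemma~\ref{lem:form} over each of them.
\end{proof}

This recovers~\cite[Lemma~2.21 and Proposition~2.22]{K25} without their assumptions on the general fiber and on the singularities of~$S$.

\end{document}
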